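\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\oV}{\mathscr V}
\newcommand{\oM}{\mathscr M}
\newcommand{\oO}{\mathscr O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\en}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Maximal operators and parabolic systems]{On maximal operators associated with non-autonomous and quasilinear parabolic systems}
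\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 35K40, 35K92, 47D06}

\begin{abstract}
Let $u$ solve $\partial_tu=\dv(A\nabla u)$, $u(0)=f$, with mixed boundary conditions on an arbitrary open set $\Omega\subseteq\R^d$, where the complex matrix $A$ is merely measurable in time and space. We prove that $\|\sup_{t>0}|u(t)|\|_p\leq C\|f\|_p$ and that $u(t)\to f$ almost everywhere as $t\to0$, whenever $A$ is $p$-elliptic. We derive this from an $L^2$ maximal theorem valid for all quasilinear systems of $m$-Laplace type, $1<m<\infty$, under the growth and coercivity conditions alone. The solutions of such systems are continuous in time along almost every vertical line, with an explicit modulus. No constant depends on $\Omega$, on $d$ or on the number of equations. We also show that the maximal theorem can fail after a time-dependent sectorial potential is added, even if $A$ is arbitrarily close to the identity.
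\end{abstract}

\maketitle

\section{Principal results of the paper}

Fix any open set $\Omega\subseteq\R^d$ and an exponent $1<m<\infty$. Let $W$ be the space of all $v\in L^2(\Omega;\R^n)$ with $\nabla v\in L^m$, normed by $\|v\|_2+\|\nabla v\|_m$. The boundary conditions are encoded by one of the following subspaces:
\begin{enumerate}[(a)]
\item $\oV$ is the closure of $C_c^\infty(\Omega)$ in $W$;
\item $\oV=W$;
\item $\oV$ is the closure in $W$ of the restrictions to $\Omega$ of functions in $C_c^\infty(\R^d\setminus D)$, for a closed set $D\subseteq\partial\Omega$.
\end{enumerate}
We use the same letter $\oV$ for all $n$ and identify $\C$ with $\R^2$. For a function $u(t,x)$ and $0<h\leq1$ set
\[
\oM u(x)=\sup_{t>0}|u(t,x)|,\qquad
\oO_hu(x)=\sup_{0<s\leq t\leq(1+h)s}|u(t,x)-u(s,x)|.
\]

Consider first $m=2$ and a measurable $A:(0,\infty)\times\Omega\to\C^{d\times d}$ whose operator norm is bounded by $\Lambda$. Following Carbonaro and Dragi\v cevi\'c \cite{CD1}, we call $A$ \emph{$p$-elliptic} if
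\[
\Delta_p(A):=\operatorname*{ess\,inf}_{(t,x)}\ \min_{|\xi|=1}\Re\big\langle A(t,x)\xi,\ \xi+|1-2/p|\bar\xi\big\rangle>0 .
\]
This implies ordinary ellipticity, which is the case $p=2$. By Lions' theorem \cite{Lions}, every $f\in L^2(\Omega)$ is the initial value of a unique weak solution $u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);\oV)$ of
\begin{equation}\label{eq:linear}
\partial_tu=\dv(A\nabla u).
\end{equation}
The maps $f\mapsto u(t)$ extend to contractions of $L^p(\Omega)$, see \eqref{eq:Lpenergy}. This defines the solution for $f\in L^p(\Omega)$.

\begin{theorem}\label{t:linear}
Let $1<p<\infty$ and let $A$ be $p$-elliptic. For every $f\in L^p(\Omega)$ the solution of \eqref{eq:linear} with $u(0)=f$ has a representative such that $t\mapsto u(t,x)$ is continuous on $[0,\infty)$ for almost every $x$. Moreover,
\begin{equation}\label{eq:main}
\|\oM u\|_p\leq C\|f\|_p,\qquad
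\|\oO_hu\|_p\leq Ce^{-c\sqrt{\log(1/h)}}\,\|f\|_p\quad(0<h\leq1),
\end{equation}
where $C,c>0$ depend only on $p$, $\Lambda$ and $\Delta_p(A)$.
\end{theorem}

For time-independent $A$, the first inequality in \eqref{eq:main} is the principal result of \cite{CD2}. It extended to complex coefficients the maximal theorems of Stein \cite{Stein}, Cowling \cite{Cowling} and Le Merdy--Xu \cite{LX}, which require positivity or domination by a positive semigroup. All these results rest on the analyticity of the semigroup and on the functional calculus of its generator. Neither tool is available for \eqref{eq:linear}. For time-dependent complex coefficients on $\R^d$, Auscher, Monniaux and Portal \cite{AMP} and Zato\'n \cite{Zaton} work with the Kenig--Pipher maximal function, which replaces point values by averages over Whitney regions; almost everywhere convergence is obtained in \cite{AMP} for such averages.

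It turns out that for $p=2$ linearity is not needed either. Call $(u,F)$ an \emph{admissible pair} on an interval $I$ if
\[
u\in C(I;L^2)\cap L^m_{\rm loc}(I;\oV),\qquad F\in L^{m'}_{\rm loc}\big(I;L^{m'}(\Omega;\R^{n\times d})\big),
\]
and $\partial_tu=\dv F$ in the sense that
\[
\int_\Omega(u(t)-u(s))\cdot\phi=-\int_s^t\!\!\int_\Omega F\cdot\nabla\phi,\qquad\forall\phi\in\oV,\quad\forall s,t\in I.
\]

\begin{theorem}\label{t:nonlinear}
Let $1<m<\infty$ and $0<\lambda\leq\Lambda$. Suppose that $(u,F)$ is admissible on $[0,\infty)$ and that, almost everywhere,
\begin{equation}\label{eq:structure}
F\cdot\nabla u\geq\lambda|\nabla u|^m,\qquad |F|\leq\Lambda|\nabla u|^{m-1}.
\end{equation}
Then $u$ has a representative such that $t\mapsto u(t,x)$ is continuous on $[0,\infty)$ for almost every $x$, and \eqref{eq:main} holds with $p=2$ and $f=u(0)$. The constants depend only on $m,\lambda,\Lambda$.
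\end{theorem}

Theorem~\ref{t:nonlinear} applies to every weak solution of every system $\partial_tu=\dv\mathbf a(t,x,u,\nabla u)$ obeying \eqref{eq:structure}. We assume no monotonicity, no diagonal or variational structure, and no continuity of $\mathbf a$. Such systems have no comparison principle, and their solutions may be unbounded.

The closest earlier results concern interior regularity. Auscher, Bortz, Egert and Saari \cite{ABES} proved H\"older continuity in time, with values in some $L^p_{\rm loc}$, $p>2$, for linear systems. Bortz, Egert and Saari \cite{BES1} obtained H\"older continuity on almost every time line for systems of $m$-Laplace type. They use the higher integrability theorem of Kinnunen and Lewis \cite{KL}, which requires $m>2d/(d+2)$; for smaller $m$, see \cite{BDGL}, where additional integrability of $u$ is assumed. These arguments depend on Sobolev--Poincar\'e inequalities and on the dimension. Where they apply, they give a better modulus than \eqref{eq:main}, whose optimality we do not discuss. Theorem~\ref{t:nonlinear} covers all $m>1$ and gives estimates up to an arbitrary boundary and down to $t=0$. Maximal functions of order-preserving gradient flows were studied in the energy norm in \cite{BES2}.

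In $L^2$, the argument of \cite{CD2} uses only that the sesquilinear form is sectorial and has the same domain as that of the Laplacian, through Kato's theorem on fractional powers \cite{Kato}. Our last result shows that these properties are not enough in the non-autonomous case.

\begin{theorem}\label{t:counter}
Let $\Omega$ be the unit disc in $\R^2$, $\oV=W^{1,2}(\Omega)$ and $0<\eta<1$. There exist a measurable complex matrix $A(t,x)$ with $|A-I|\leq\eta$, a measurable potential $V(t,x)$ satisfying, for some $C$,
\[
|V|\leq C\Re V,\qquad\int_\Omega|V(t,\cdot)||\phi|^2\leq C\|\phi\|_{W^{1,2}}^2\quad\forall t>0,\ \forall\phi\in\oV,
\]
and a weak solution of $\partial_tu=\dv(A\nabla u)-Vu$ with $u(0)\in\bigcap_{p<\infty}L^p(\Omega)$, such that $\operatorname{ess\,sup}_{0<t<1}|u(t,x)|=\infty$ on a set of positive measure.
\end{theorem}

The phenomenon is specific to complex coefficients. When $A$ is real, $|u|$ is dominated by a solution of the equation without potential.

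\subsection{Principal ideas for the proofs}
The equation alone gives $u$ half a time derivative in $L^2$. This just fails to control $\sup_t|u|$, and the solution in Theorem~\ref{t:counter} exhibits the enemy: a logarithmic spike which sweeps out a set of positive measure.

The \framebox{first idea} is to measure this failure. The maximal function over a grid of relative mesh $2^{-j}$ is bounded with a loss that is polynomial in $j$ (Proposition~\ref{p:grid}). Any superpolynomial gain for the oscillations at scale $2^{-j}$ therefore suffices. For linear equations it is enough to have that gain in $L^2$, by interpolation.

The \framebox{second idea} is to obtain the gain by Widman's hole-filling \cite{Widman}, performed in the time variable only. On a general $\Omega$ we have no useful balls, so the cut-off functions are built from the solution. Let $P_\tau$ be an average over the past at scale $\tau$. Testing the equation with $\omega\,(u-P_\tau u)$, for a weight $\omega$, bounds $\iint\omega|\nabla u|^m$ by $\iint\omega|P_\tau\nabla u|^m$, up to errors. Consequently, a fixed proportion of the weighted energy lies outside any set whose time sections are much shorter than $\tau$. For each $x$, the times at which $u(\cdot,x)$ oscillates appreciably at a much finer scale form such a set. So the energy carried by the oscillations decreases by a fixed factor at each step.

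The \framebox{third idea} concerns the errors. We take for $\omega$ a small power of a \emph{one-sided} maximal function of the normalized oscillation. The small power makes the terms containing $\nabla\omega$ absorbable, and F.~Riesz's rising sun property gives the term containing $\partial_t\omega$ a favourable sign. Small powers of maximal functions are also used as weights in Lewis' work on very weak solutions \cite{Lewis}.

\section{More notation and preliminaries}

The dot denotes the real Euclidean product. To an admissible pair we attach the energy density
\[
\en=|\nabla u|^m+|F|^{m'}.
\]
We use freely that the gradient of a Sobolev function vanishes almost everywhere on each of its level sets.

\begin{lemma}\label{l:chain}
\begin{enumerate}[\rm(i)]
\item If $v\in\oV$ and $H$ is a Lipschitz map between Euclidean spaces with $H(0)=0$, then $H(v)\in\oV$.
\item Let $(u,F)$ be admissible. Let $\Phi\in C^1(\R^n)$ have Lipschitz gradient $D\Phi$, with $\Phi(0)=0$ and $D\Phi(0)=0$. Suppose that either $w=1$, or $w\in\oV\cap L^\infty$ is scalar and $D\Phi$ is bounded. Then
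\[
\int_\Omega\big(\Phi(u(t))-\Phi(u(s))\big)w=-\int_s^t\!\!\int_\Omega F\cdot\nabla\big(wD\Phi(u)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is standard in case (b). In cases (a) and (c) it holds for the smooth functions defining $\oV$, by mollification, and extends to their closure by weak compactness. In (ii), the identity holds after mollifying $u$ and $F$ in time, because the test function lies in $\oV$ by (i). In the limit the fluxes converge strongly in $L^{m'}$ and the gradients of the test functions converge weakly in $L^m$.
\end{proof}

\subsection{One-sided averages}
Let $\T=\R/\Z$, and regard functions on $\T$ as periodic functions on $\R$. For $0<\tau\leq1$ define
\[
P_\tau g(t)=\frac1\tau\int_0^\infty e^{-s/\tau}g(t-s)\wrt s,\qquad
Mg(t)=\sup_{h>0}\frac1h\int_t^{t+h}|g(s)|\wrt s .
\]
Thus $P_\tau=(1+\tau\partial_t)^{-1}$. Its kernel on $\T$ has mass one and is bounded by $2/\tau$, and its adjoint satisfies $|P_\tau^*g|\leq Mg$. The operator $M$ is bounded on $L^m(\T)$. In the next lemma, (i) is the one-sided Coifman--Rochberg inequality \cite{CR,MOT}, (ii) is the rising sun property, and (iii) is Kinnunen's inequality \cite{Kinnunen}.

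\begin{lemma}\label{l:M}
Let $g\geq0$ be a Lipschitz function on $\T$.
\begin{enumerate}[\rm(i)]
\item If $0<s\leq1/2$, then $M((Mg)^s)\leq C(Mg)^s$ with an absolute constant $C$.
\item $Mg$ is Lipschitz, $Mg\geq g$, and $\partial_tMg\geq0$ almost everywhere on $\{Mg>g\}$.
\item If $g=g(t,\mathbf v(x))$ is also Lipschitz in a parameter $\mathbf v\in W^{1,1}_{\rm loc}(\Omega)$, uniformly in $t$, then $|\nabla_xMg|\leq M(|\nabla_xg|)$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $t,h$ and put $g_1=g\one_{[t,t+2h]}$. By Kolmogorov's inequality, the average of $(Mg_1)^s$ over $[t,t+h]$ is at most $C(Mg(t))^s$. On the same interval, $M(g-g_1)\leq2Mg(t)$.

(ii) The first two claims are clear. If $Mg(t)>g(t)$, then $g$ stays below some number smaller than $Mg(t)$ on a short interval $[t,t']$. Deleting $[t,t']$ from a nearly optimal averaging interval increases the average, so $Mg(t')\geq Mg(t)$.

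(iii) $Mg$ is the supremum of the averages with rational $h$, and the gradient of each of them is bounded by $M(|\nabla_xg|)$.
\end{proof}

\subsection{The maximal function over a grid}
For $j\geq0$ let
\[
\cT_j=\{2^k(1+i2^{-j}):\ k\in\Z,\ 0\leq i<2^j\}.
\]
The following estimate does not use \eqref{eq:structure}.

\begin{proposition}\label{p:grid}
Let $1<p<\infty$ and $T\in2^\Z$, and let $(u,F)$ be admissible on $[0,T]$. Then
\[
\Big\|\sup_{t\in\cT_j,\ t<T}|u(t)|\Big\|_p^p\leq C\|u(0)\|_p^p+C(1+j)^2\int_0^T\!\!\int_{\{u\neq0\}}|u|^{p-2}\en,
\]
where $C$ depends only on $m$ and $p$.
\end{proposition}
\begin{proof}
Fix a smooth $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\beta>0$, an interval $J$ and a scalar function $w$, put
\[
v=\varphi(|u|/\beta),\qquad
\cE_\beta(J)=\beta^{-2}\int_J\int_{\{\beta\leq|u|\leq2\beta\}}\en,\qquad
\cD(w)=\beta^{m-2}\|\nabla w\|_m^m .
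\]
Suppose that $w=1$, or that $w\in\oV$ and $0\leq w\leq1$. Lemma~\ref{l:chain} and Young's inequality give
\begin{equation}\label{eq:weak}
\Big|\int_\Omega\big(v(t)^i-v(s)^i\big)w\Big|\leq C\cE_\beta(J)+C|J|\cD(w),\qquad s,t\in J,\quad i=1,2.
\end{equation}
Since $\int_J\cD(v(t))\wrt t\leq C\cE_\beta(J)$, there is $t_J\in J$ such that $w=v(t_J)$ lies in $\oV$ and $|J|\cD(w)\leq C\cE_\beta(J)$. Writing $(v(t)-w)^2=(v(t)^2-w^2)-2(v(t)-w)w$, we deduce from \eqref{eq:weak} that
\begin{equation}\label{eq:increment}
\|v(t)-v(s)\|_2^2\leq C\cE_\beta(J),\qquad s,t\in J.
\end{equation}

Let $I_k=[2^k,2^{k+1}]\subseteq[0,T]$ and $t_k=t_{I_k}$. Each point of $\cT_j\cap I_k$ is joined to $2^k$ by dyadic subintervals of $I_k$, at most one from each of the generations $0,\dots,j$. Bound the largest increment in a generation by the $\ell^2$ norm of all its increments. Then \eqref{eq:increment} yields
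\begin{equation}\label{eq:chaining}
\Big\|\sup_{t\in\cT_j\cap I_k}|v(t)-v(t_k)|\Big\|_2^2\leq C(1+j)^2\cE_\beta(I_k).
\end{equation}

It remains to estimate $\sup_kv(t_k)$. Let $2^{k_1+1}=T$, fix $k_0\leq k_1$, and put $w_k=\max_{k\leq l\leq k_1}v(t_l)$ and $w_{k_1+1}=0$. Then $w_k\in\oV$ and
\[
\sum_k2^k\cD(w_k)\leq C\sum_k\sum_{l\geq k}2^{k-l}\cE_\beta(I_l)\leq C\cE_\beta([0,T]).
\]
We use the pathwise form of Doob's inequality, cf.\ \cite{ABPST}. Since $w_k=v(t_k)$ wherever $w_k>w_{k+1}$, summation by parts with $t_{k_0-1}:=0$ gives
\[
w_{k_0}^2\leq2\sum_{k=k_0}^{k_1}v(t_k)(w_k-w_{k+1})=2v(0)w_{k_0}+2\sum_{k=k_0}^{k_1}\big(v(t_k)-v(t_{k-1})\big)w_k .
\]
By \eqref{eq:weak}, $\|w_{k_0}\|_2^2\leq2\|v(0)\|_1+C\cE_\beta([0,T])$. Let $k_0\to-\infty$ and add the estimates \eqref{eq:chaining} to obtain
\[
\Big|\Big\{\sup_{t\in\cT_j,\ t<T}|u(t)|>2\beta\Big\}\Big|\leq C|\{|u(0)|>\beta\}|+C(1+j)^2\cE_\beta([0,T]).
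\]
Now integrate with respect to $\beta^{p-1}\wrt\beta$.
\end{proof}

\section{Hole-filling in the time variable}

This section contains the main estimate. We state it for periodic functions, so that no boundary terms appear in time. Double integrals are taken over $\T\times\Omega$.

\begin{proposition}\label{p:core}
Let $(u,F)$ be a $1$-periodic admissible pair. Suppose that $K\geq1$, that $0\leq\rho\in L^1(\Omega)$, and that
\begin{equation}\label{eq:distortion}
\en(t,x)\leq K\,(F\cdot\nabla u)(t,x)+\rho(x)\quad\text{almost everywhere.}
\end{equation}
Put $\cE=\iint\en+\int_\Omega\rho$. Then $u\in L^2(\Omega;C(\T))$ and
\[
\Big\|\sup_{|t-s|\leq h}|u(t)-u(s)|\Big\|_2^2\leq Ce^{-c\sqrt{\log(1/h)}}\,\cE,\qquad0<h\leq1,
\]
where $C,c>0$ depend only on $m$ and $K$.
\end{proposition}

\subsection{Reductions}
Let $z^\tau=u-P_\tau u=\tau\partial_tP_\tau u$ and $b_\tau=\sup_t|P_{\tau/2}z^\tau|$. It suffices to prove that
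\begin{equation}\label{eq:goal}
\|b_\tau\|_2^2\leq Ce^{-c\sqrt{\log(1/\tau)}}\,\cE,\qquad0<\tau\leq1.
\end{equation}
Indeed, $P_{\tau/2}u-P_\tau u=\frac12P_{\tau/2}z^\tau$. By \eqref{eq:goal}, the functions $P_{2^{-k}h}u$ then converge to $u$ in $L^2(\Omega;C(\T))$, and $\sup_t|z^h|\leq\sum_{k\geq0}b_{2^{-k}h}$. Moreover $|u(t)-u(s)|\leq3\sup_t|z^h|$ for $|t-s|\leq h$, because $\partial_tP_hu=z^h/h$. Summing \eqref{eq:goal} gives the proposition, with a smaller $c$.

Next replace $u$ and $F$ by their Fej\'er means in time. These form admissible pairs and converge to $u$, $\nabla u$ and $F$ in $L^2$, $L^m$ and $L^{m'}$, respectively. The corresponding functions $b_\tau$ converge in $L^2(\Omega)$. We may therefore assume that $u$ and $F$ are trigonometric polynomials in $t$, at the price of adding to the right-hand side of \eqref{eq:distortion} a function $R(t,x)\geq0$ with arbitrarily small integral. A parameter $\delta=\delta(\tau,m,K)$ will be chosen below, and we take the approximation so close that $\iint R\leq\delta\cE$. (If $\cE=0$, then $u$ is constant in time.)

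The function $z^\tau$ solves the damped equation
\begin{equation}\label{eq:damped}
\partial_tz^\tau+\tau^{-1}z^\tau=\dv F .
\end{equation}
Testing it with $z^\tau$ gives
\begin{equation}\label{eq:unweighted}
\tau^{-1}\iint|z^\tau|^2\leq2\cE .
\end{equation}
Hence $\|b_\tau\|_2^2\leq8\cE$, and we only need to consider small $\tau$.

\subsection{The weights}
Take $a,\eps,\delta\in(0,1/4]$, $0<r\leq\delta^{m+2}$, $\kappa>0$ and an integer $N\geq1$. Until further notice, constants $C$ depend only on $m$ and $K$, and not on these parameters. Put $q=1+\eps/m$ and $\tau_k=r^k$. For $1\leq k\leq N$ write $P_k=P_{\tau_k}$, $z_k=z^{\tau_k}$ and
\[
Z_k=\Big(\sum_{l=k}^Na^{l-k}|z_l|^2\Big)^{1/2}.
\]
To normalize $Z_k$ we use the functions
\[
\chi(s)=\min\{(s-\delta/2)_+,1\},\qquad\psi(s)=\int_0^s\chi(\sigma)^{qm-1}\wrt\sigma .
\]
The function $\psi$ is convex and satisfies
\begin{equation}\label{eq:psi}
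\chi(s)^{qm}\leq qm\,\psi(s),\qquad\psi(s)\leq s\psi'(s)\leq2s^2/\delta .
\end{equation}
Define the time-independent functions
\[
\Gamma_k=\inf\Big\{\gamma>0:\int_\T\psi(Z_k/\gamma)\wrt t\leq\tau_k\Big\},\qquad
G_k=\max\{\kappa,\Gamma_1,\dots,\Gamma_k\}.
\]
By \eqref{eq:psi} and \eqref{eq:unweighted},
\begin{equation}\label{eq:Gamma}
\int_\Omega\Gamma_k^2\leq\frac2{\delta\tau_k}\iint Z_k^2\leq\frac{8\cE}{\delta}.
\end{equation}
Finally set
\[
Y_k=\min\{Z_k/G_k,1\},\qquad y_k=\big(M(Y_k^q)\big)^{1/q},\qquad\omega_k=(y_k^\eps-\delta^\eps)_+,
\]
and
\[
O_k=\{y_k>\delta\},\qquad X_k=\iint y_k^\eps\,\en .
\]
Thus $0\leq Y_k\leq y_k\leq1$. Since $aZ_{k+1}^2\leq Z_k^2$ and $G_k\leq G_{k+1}$,
\begin{equation}\label{eq:nested}
y_{k+1}\leq a^{-1/2}y_k .
\end{equation}

These objects are regular enough for the computations below. Let $\mathbf v(x)$ be the finite vector of nonconstant Fourier coefficients of $u(\cdot,x)$; its components belong to $\oV$. Then $Z_k(t)$ is a seminorm of $\mathbf v$, and $\Gamma_k$ is a norm of $\mathbf v$. Hence $Y_k$, $y_k^q$ and $\omega_k$ are Lipschitz in $t$ and in $\mathbf v$, with $\mathbf v$-derivatives of size $O(1/(\kappa+|\mathbf v|))$. It follows that $\omega_kz_l$ is a Lipschitz function of $\mathbf v$ vanishing at $0$. By Lemma~\ref{l:chain}, it belongs to $\oV$ for every $t$.

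\begin{lemma}\label{l:weights}
Let $1\leq k\leq N$, and let $O_k(x)\subseteq\T$ denote the section of $O_k$ at $x$.
\begin{enumerate}[\rm(i)]
\item $\int_{O_k(x)}y_k^{qm}\wrt t\leq C\tau_k$. In particular, $|O_k(x)|\leq C\delta\tau_{k-1}$.
\item For all $g\geq0$ and all $l$ we have $\int_\T y_k^\eps P_lg\wrt t\leq C\int_\T y_k^\eps g\wrt t$. Consequently,
\[
\iint y_k^\eps|\nabla z_l|^m\leq CX_k,\qquad\iint y_k^\eps|\nabla Z_k|^m\leq CX_k .
\]
\item $\iint|F|\,Z_k|\nabla\omega_k|\leq C\eps(X_k+r\cE)$.
\item $\int_\T\omega_k\,\partial_t(Z_k^2)\wrt t\geq0$ for almost every $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $k$ where no confusion can arise.

(i) We have $Y\leq\delta/2+\chi(Z/G)$. By Minkowski's inequality, $y^q\leq2^qM(\chi(Z/G)^q)$ on $O$. The boundedness of $M$ on $L^m(\T)$ and \eqref{eq:psi} give
\[
\int_{O(x)}y^{qm}\wrt t\leq C\int_\T\psi(Z/G)\wrt t\leq C\tau_k .
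\]
The second claim follows since $r\delta^{-qm}\leq\delta$.

(ii) Lemma~\ref{l:M}(i) gives $P_l^*(y^\eps)\leq M(y^\eps)\leq Cy^\eps$, which is the first claim. The other two follow from Jensen's and Minkowski's inequalities, because
\[
|\nabla z_l|\leq|\nabla u|+P_l|\nabla u|,\qquad|\nabla Z_k|\leq\sum_{l\geq k}a^{(l-k)/2}|\nabla z_l| .
\]
The same computation without the weight gives $\iint|\nabla Z_k|^m\leq C\cE$.

(iii) We first estimate $\nabla G$. Where $\Gamma_l>0$, we have $\int_\T\psi(Z_l/\Gamma_l)\wrt t=\tau_l$. Differentiation in $x$ gives
\[
\nabla\Gamma_l\int_\T\psi'(Z_l/\Gamma_l)\frac{Z_l}{\Gamma_l}\wrt t=\int_\T\psi'(Z_l/\Gamma_l)\nabla Z_l\wrt t .
\]
The integral on the left is at least $\tau_l$, by \eqref{eq:psi}. On the right, write $\psi'=\chi^{qm/m'}\chi^{\eps/m}$ and apply H\"older's inequality and \eqref{eq:psi}. The result is
\[
\tau_l|\nabla\Gamma_l|^m\leq C\int_\T\chi(Z_l/\Gamma_l)^\eps|\nabla Z_l|^m\wrt t .
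\]
On $\{G_k=\Gamma_k\}$ we have $\chi(Z_k/\Gamma_k)\leq y_k$. On $\{G_k=\Gamma_l\}$ with $l<k$, we use $\chi\leq1$ and $\tau_k=r^{k-l}\tau_l$. On $\{G_k=\kappa\}$ the gradient vanishes. Summing over these sets and using (ii), we get
\begin{equation}\label{eq:gradG}
\tau_k\int_\Omega|\nabla G_k|^m\leq C(X_k+r\cE).
\end{equation}

Since $G|\nabla Y|\leq|\nabla Z|+Y|\nabla G|$ and $G$ does not depend on $t$, Lemma~\ref{l:M}(iii) applied to $Y^q$ gives, on $O$,
\[
Gy^{q-1}|\nabla y|\leq M\big(Y^{q-1}|\nabla Z|\big)+y^q|\nabla G| .
\]
The gradient of $\omega$ vanishes almost everywhere outside $O\cap\{y<1\}$, and on this set $Z=GY\leq Gy$. Recalling that $q-1=\eps/m$, we obtain
\[
Z|\nabla\omega|\leq\eps\,y^{\eps/m'}\Big(M\big(y^{\eps/m}|\nabla Z|\big)+\one_O\,y^q|\nabla G|\Big).
\]
The $L^m(\T\times\Omega)$ norm of the bracket is at most $C(X_k+r\cE)^{1/m}$, by (i), (ii) and \eqref{eq:gradG}. Also $\|y^{\eps/m'}F\|_{m'}\leq X_k^{1/m'}$. Now (iii) follows from H\"older's inequality.

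(iv) We claim that $Z^2\partial_t\omega\leq G^2y^2\partial_t\omega$ almost everywhere. On $\{y=1\}$ both sides vanish. On $\{y<1\}$ we have $Z=GY$, and either $Y=y$, or $Y<y$ and $\partial_t\omega\geq0$ by Lemma~\ref{l:M}(ii). This proves the claim. The function $y^2\partial_t\omega$ is the derivative of a periodic Lipschitz function of $t$. Hence $\int_\T Z^2\partial_t\omega\wrt t\leq0$, and (iv) follows by integration by parts.
\end{proof}

\subsection{The iteration}
Fix $k$. For $k\leq l\leq N$, test the equation \eqref{eq:damped} for $z_l$ with $a^{l-k}\omega_kz_l$, integrate over $\T$, and sum over $l$. The time derivatives add up to $\frac12\iint\omega_k\partial_t(Z_k^2)$, which is nonnegative by Lemma~\ref{l:weights}(iv). We discard this term, as well as the damping terms with $l>k$. Since $\nabla z_k=\nabla u-P_k\nabla u$ and $\sum_la^{l-k}|z_l|\leq2Z_k$, we are left with
\begin{multline*}
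\frac1{\tau_k}\iint\omega_k|z_k|^2+\iint\omega_kF\cdot\nabla u
\leq\iint\omega_k|F|\,P_k|\nabla u|\\
+\sum_{l>k}a^{l-k}\iint\omega_k|F||\nabla z_l|+2\iint|F|Z_k|\nabla\omega_k| .
\end{multline*}
By Lemma~\ref{l:weights}(ii) and (iii), the second line is at most $C(a+\eps)X_k+Cr\cE$. By \eqref{eq:distortion} and Lemma~\ref{l:weights}(i),
\[
K\iint\omega_kF\cdot\nabla u\geq\iint\omega_k(\en-\rho-R)\geq X_k-\delta^\eps\cE-C\delta\cE .
\]
Therefore
\begin{equation}\label{eq:caccioppoli}
X_k+\frac1{\tau_k}\iint\omega_k|z_k|^2\leq C\iint y_k^\eps|F|\,P_k|\nabla u|+C(a+\eps)X_k+C\delta^\eps\cE .
\end{equation}

Suppose now that $k<N$, and let $H=O_{k+1}$. Lemma~\ref{l:weights}(i) gives $P_k\one_H\leq2|H(x)|/\tau_k\leq C\delta$. By H\"older's inequality,
\[
\big(P_k(\one_H|\nabla u|)\big)^m\leq(C\delta)^{m-1}P_k(|\nabla u|^m).
\]
Split $|\nabla u|$ into its parts on $H$ and on $H^c$, and use Lemma~\ref{l:weights}(ii):
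\[
\iint y_k^\eps|F|\,P_k|\nabla u|\leq CX_k^{1/m'}\Big(\iint_{H^c}y_k^\eps\en\Big)^{1/m}+C\delta^{1/m'}X_k .
\]
Insert this into \eqref{eq:caccioppoli}. If $a,\eps,\delta$ are smaller than a constant depending only on $m$ and $K$, absorption and Young's inequality yield
\[
X_k\leq C_1\iint_{H^c}y_k^\eps\en+C\delta^\eps\cE,
\]
where $C_1\geq2$ depends only on $m$ and $K$. Filling the hole,
\[
\iint_Hy_k^\eps\en\leq(1-1/C_1)X_k+C\delta^\eps\cE .
\]
We have $y_{k+1}\leq\delta$ outside $H$, and we use \eqref{eq:nested} on $H$. Hence
\[
X_{k+1}\leq\theta X_k+Ca^{-\eps/2}\delta^\eps\cE,\qquad\theta:=a^{-\eps/2}(1-1/C_1).
\]
We now fix $a$, and then fix $\eps$ so small that $\theta<1$. Both depend only on $m$ and $K$. Since $X_1\leq\cE$, iteration gives $X_N\leq C(\theta^N+\delta^\eps)\cE$. The right-hand side of \eqref{eq:caccioppoli} is at most $CX_k+C\delta^\eps\cE$, by Lemma~\ref{l:weights}(ii). Taking $k=N$, we conclude that
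\begin{equation}\label{eq:decay}
\frac1{\tau_N}\iint\omega_N|z_N|^2\leq C(\theta^N+\delta^\eps)\cE .
\end{equation}

\subsection{End of the proof of Proposition~\ref{p:core}}
Given a small $\tau$, let $N$ be the largest integer such that $\tau\leq\theta^{(m+2)N^2/\eps}$. Put
\[
\delta=\theta^{N/\eps},\qquad r=\tau^{1/N}.
\]
Then $\tau_N=\tau$, $r\leq\delta^{m+2}$ and $N\geq c\sqrt{\log(1/\tau)}$. For small $\tau$, the number $\delta$ is as small as required above, and $\delta^{\eps/4}\leq1/2$.

On the set where $|z_N|>\delta^{3/4}G_N$ we have $y_N>\delta^{3/4}$, so that $\omega_N\geq\frac12\delta^{3\eps/4}$. The kernel of $P_{\tau/2}$ has mass one and is bounded by $4/\tau$. Thus
\[
b_\tau\leq\delta^{3/4}G_N+\Big(\frac{8\delta^{-3\eps/4}}{\tau}\int_\T\omega_N|z_N|^2\wrt t\Big)^{1/2}.
\]
By \eqref{eq:Gamma} and \eqref{eq:decay},
\[
\|(b_\tau-\kappa)_+\|_2^2\leq C\big(N\delta^{1/2}+\theta^{N/4}\big)\cE\leq C\theta^{N/4}\cE .
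\]
Letting $\kappa\to0$ proves \eqref{eq:goal}. \qed

\section{Proofs of Theorems~\ref{t:linear} and~\ref{t:nonlinear}}

\subsection{Proof of Theorem~\ref{t:nonlinear}}
By \eqref{eq:structure}, $\en\leq KF\cdot\nabla u$ with $K=\max\{1,(1+\Lambda^{m'})/\lambda\}$. Lemma~\ref{l:chain} with $\Phi(\xi)=|\xi|^2$ gives
\begin{equation}\label{eq:energy}
\int_0^\infty\!\!\int_\Omega\en\leq K\|f\|_2^2 .
\end{equation}
For $T>0$ let $o_{T,h}$ be the supremum of $|u(t)-u(s)|$ over all $s,t\in[T,2T]$ with $|t-s|\leq hT$. We claim that $u\in L^2(\Omega;C([T,2T]))$ and
\begin{equation}\label{eq:local}
\|o_{T,h}\|_2^2\leq Ce^{-c\sqrt{\log(1/h)}}\int_{T/2}^{3T}\!\!\int_\Omega\en .
\end{equation}
The dilations $u(t,x)\mapsto u(L^mt,Lx)$ preserve both \eqref{eq:structure} and \eqref{eq:local}, and our constants do not depend on $\Omega$. So we may take $T=1/4$.

Choose $t_0\in(1/8,1/4)$ and $t_1\in(1/2,3/4)$ such that $u(t_i)\in\oV$ and $\|\nabla u(t_i)\|_m^m\leq8\int_{1/8}^{3/4}\int_\Omega\en$. Keep $(u,F)$ on $[t_0,t_1]$. On $[t_1,t_0+1]$, replace $u$ by the affine function of $t$ joining $u(t_1)$ to $u(t_0)$, and replace $F$ by
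\[
-\frac1{t_0+1-t_1}\int_{t_0}^{t_1}F(t)\wrt t .
\]
The periodic extension of the new pair is admissible. It satisfies \eqref{eq:distortion} with
\[
\rho=C\Big(|\nabla u(t_0)|^m+|\nabla u(t_1)|^m+\int_{t_0}^{t_1}|F|^{m'}\wrt t\Big).
\]
Hence \eqref{eq:local} follows from Proposition~\ref{p:core}.

We now have a representative of $u$ which is continuous on $(0,\infty)$ for almost every $x$. By \eqref{eq:energy} and \eqref{eq:local},
\begin{equation}\label{eq:sum}
\sum_{k\in\Z}\|o_{2^k,h}\|_2^2\leq Ce^{-c\sqrt{\log(1/h)}}\|f\|_2^2 .
\end{equation}
Since $\oO_hu\leq C\sup_ko_{2^k,h}$, this proves the second estimate in \eqref{eq:main}. The first follows from
\[
\oM u\leq\sup_k|u(2^k)|+\sup_ko_{2^k,1},
\]
together with \eqref{eq:sum}, \eqref{eq:energy} and Proposition~\ref{p:grid} for $p=2$ and $j=0$.

It remains to prove continuity at $t=0$. By \eqref{eq:sum}, $o_{2^k,1}\to0$ almost everywhere as $k\to-\infty$. Let $g\in\oV$. Apply Proposition~\ref{p:grid} to the pair $(u-g,F)$ and let $T\to0$. This gives
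\[
\Big\|\limsup_{t\to0}|u(t)-f|\Big\|_2\leq\|f-g\|_2+\Big\|\limsup_{k\to-\infty}|u(2^k)-g|\Big\|_2\leq C\|f-g\|_2 .
\]
As $\oV$ is dense in $L^2$, the left-hand side vanishes. \qed

\subsection{Proof of Theorem~\ref{t:linear}}
Theorem~\ref{t:nonlinear} applies with $m=2$ and $F=A\nabla u$. It settles the case $p=2$, so let $p\neq2$.

We begin with the usual $L^p$ energy inequality, cf.\ \cite{CD1,Egert}: for $f\in L^2\cap L^p$ and $T>0$,
\begin{equation}\label{eq:Lpenergy}
\|u(T)\|_p^p+\frac{p^2}2\Delta_p(A)\int_0^T\!\!\int_{\{u\neq0\}}|u|^{p-2}|\nabla u|^2\leq\|f\|_p^p .
\end{equation}
To verify it, let $[s]_i$ be the point of $[1/i,i]$ nearest to $s$, and apply Lemma~\ref{l:chain} to $\Phi_i(\zeta)=\int_0^{|\zeta|}s[s]_i^{p-2}\wrt s$. Where $1/i<|u|<i$, put $\xi=(\bar u/|u|)\nabla u$. There,
\[
F\cdot\nabla D\Phi_i(u)=\frac p2|u|^{p-2}\Re\big\langle A\xi,\xi+(1-2/p)\bar\xi\big\rangle\geq\frac p2\Delta_p(A)|u|^{p-2}|\nabla u|^2 .
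\]
The sign of $1-2/p$ is immaterial, since multiplying $\xi$ by the imaginary unit reverses it. Elsewhere the left-hand side is nonnegative by ellipticity. Since $\Phi_i(\zeta)\leq|\zeta|^p/p+i^{-|p-2|}|\zeta|^2$, Fatou's lemma gives \eqref{eq:Lpenergy}.

We have $|\Delta_{p_0}(A)-\Delta_p(A)|\leq2\Lambda|1/p_0-1/p|$. So we can choose $p_0\in(1,\infty)$ such that $p$ lies strictly between $2$ and $p_0$, and $\Delta_{p_0}(A)\geq\Delta_p(A)/2$. For $f\in L^2\cap L^{p_0}$, let $S_jf$ be the supremum of $|u(t')-u(t)|$ over all pairs of consecutive points $t<t'$ of $\cT_j$. Theorem~\ref{t:nonlinear} gives the first of the following estimates, and Proposition~\ref{p:grid} combined with \eqref{eq:Lpenergy} gives the second:
\[
\|S_jf\|_2\leq Ce^{-c\sqrt j}\|f\|_2,\qquad\|S_jf\|_{p_0}\leq C(1+j)^{2/p_0}\|f\|_{p_0}.
\]
Every measurable choice $x\mapsto(t(x),t'(x))$ among finitely many such pairs defines a linear operator obeying both bounds. By the Riesz--Thorin theorem and monotone convergence,
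\begin{equation}\label{eq:Sj}
\|S_jf\|_p\leq Ce^{-c\sqrt j}\|f\|_p,
\end{equation}
with new constants $C,c>0$.

For $t>0$, let $t_j$ be the largest point of $\cT_j$ not exceeding $t$. The points $t_j$ and $t_{j+1}$ are equal or consecutive in $\cT_{j+1}$. By continuity in time, $|u(t)-u(t_j)|\leq\sum_{i>j}S_if$. Therefore
\[
\oM u\leq\sup_k|u(2^k)|+\sum_{i\geq1}S_if,\qquad\oO_{2^{-j}}u\leq C\sum_{i\geq j}S_if .
\]
Now \eqref{eq:main} follows from \eqref{eq:Sj}, \eqref{eq:Lpenergy} and Proposition~\ref{p:grid} with $j=0$.

We have shown that $f\mapsto u$ maps a dense subspace of $L^p(\Omega)$ boundedly into $L^p(\Omega;C_b([0,\infty)))$. Its continuous extension provides the required representative for every $f\in L^p(\Omega)$. \qed

\begin{remark}
The scalar nature of \eqref{eq:linear} was used only in \eqref{eq:Lpenergy}. For vector-valued $u$ we have
\[
\nabla(|u|^{p-2}u)=\frac p2|u|^{p-2}\big(\nabla u+(1-2/p)\xi'\big),\qquad|\xi'|=|\nabla u|.
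\]
Hence Theorem~\ref{t:linear} holds for all linear systems with pointwise ellipticity constants $\lambda,\Lambda$, provided that $|1-2/p|<\lambda/\Lambda$. For $m\neq2$ our proof gives the maximal inequality only in $L^2$, because the interpolation step requires linearity.
\end{remark}

\section{Time-dependent potentials: proof of Theorem~\ref{t:counter}}

We construct an unbounded stationary solution and move its singularity along a Peano curve. In this section constants may depend on $\eta$, but not on the small parameter $\kappa$ introduced below.

\subsection{The stationary solution}
Let $\vartheta=\eta/2$ and $0<\beta<\tan\vartheta$. For $\zeta=i\beta$ we have
\[
\Re\big(e^{i\vartheta}\zeta(\zeta-1)\big)=\beta\sin\vartheta-\beta^2\cos\vartheta>0 .
\]
Fix $\alpha\in(0,1/2)$ so small that the left-hand side remains positive for $\zeta=\alpha+i\beta$. Put $r_0=e^{-4}$. Let $U$ be a smooth nonvanishing function on $(0,1]$ which is constant near $1$ and satisfies
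\[
U(r)=\big(\log(1/r)\big)^\zeta,\qquad0<r\leq r_0 .
\]
Viewed as a radial function of $y\in\Omega$, $U$ belongs to $W^{1,2}(\Omega)$, since $\alpha<1/2$. The function $Q=\Delta U/U$ equals $\zeta(\zeta-1)(|y|\log|y|)^{-2}$ for $|y|\leq r_0$ and is bounded elsewhere. The logarithmic Hardy inequality in the plane gives $\int_\Omega|Q||\phi|^2\leq C\|\phi\|_{W^{1,2}}^2$. Functions vanishing near the origin are dense in $W^{1,2}(\Omega)$, so
\begin{equation}\label{eq:static}
\int_\Omega\big(\langle\nabla U,\nabla\phi\rangle+QU\bar\phi\big)=0,\qquad\forall\phi\in W^{1,2}(\Omega).
\end{equation}

\subsection{The motion}
Let $\gamma:\R\to\R^2$ satisfy $|\gamma|\leq\kappa$ and $|\gamma(t)-\gamma(s)|\leq\kappa|t-s|^{1/2}$, and let $\gamma((0,1))$ have positive measure. A scaled Hilbert curve will do. Let $\gamma_r$ be the mollification of $\gamma$ at scale $r^2$, multiplied by a smooth cut-off in $r$ which equals $1$ for $r\leq r_0/2$ and $0$ for $r\geq r_0$. Put $\gamma_0=\gamma$. Then
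\[
|\partial_r\gamma_r|\leq C\kappa,\qquad|\partial_t\gamma_r|\leq C\kappa/r .
\]
For small $\kappa$, the map $\Psi_t(y)=y+\gamma_{|y|}(t)$ is a bi-Lipschitz homeomorphism of $\Omega$ with $|D\Psi_t-I|\leq C\kappa$. It maps the disc $B(0,r)$ onto $B(\gamma_r(t),r)$. At the point $x=\Psi_t(y)$ define
\[
u_0=U(|y|),\qquad A_0=e^{i\vartheta}\frac{D\Psi_t(D\Psi_t)^{T}}{\det D\Psi_t}(y),\qquad V_0=e^{i\vartheta}\frac{Q}{\det D\Psi_t}(y).
\]
Changing variables in \eqref{eq:static} shows that $\dv(A_0\nabla u_0)=V_0u_0$ weakly, for every $t$.

On the other hand,
\[
u_0(t,x)=U(1)-\int_0^1U'(r)\one_{B(\gamma_r(t),r)}(x)\wrt r .
\]
The time derivative of $\one_{B(\gamma_r,r)}$ is $-\dv(\one_{B(\gamma_r,r)}\partial_t\gamma_r)$. Hence $\partial_tu_0=\dv E$, where $E=0$ for $|y|\geq r_0$ and
\[
E(t,\Psi_t(y))=\int_{|y|}^{r_0}U'(r)\,\partial_t\gamma_r(t)\wrt r,\qquad|y|<r_0 .
\]
The function $r^{1/2}|U'(r)|$ decreases on $(0,r_0]$. Therefore
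\[
|E|\leq C\kappa|U'(|y|)|\leq C\kappa|\nabla u_0| ,
\]
and we can write $E=A_1\nabla u_0$ with a measurable matrix $A_1$ of rank at most one and $|A_1|\leq C\kappa$.

Put $A=A_0+A_1$, $V=V_0+\mu$ and $u=e^{-\mu t}u_0$, where $\mu>0$. Then
\[
\partial_tu=\dv(A\nabla u)-Vu .
\]
For small $\kappa$ we have $|A-I|\leq\eta$. For large $\mu$ we have $|V|\leq C\Re V$, by the choice of $\zeta$. The form bound for $V$ follows from that for $Q$, and $u(0)\in L^p(\Omega)$ for all $p<\infty$.

Finally, $|y|\leq2|x-\gamma(t)|$ at $x=\Psi_t(y)$. For almost every $x$ the set $\{t:\gamma(t)=x\}$ is null. If such an $x$ equals $\gamma(t_*)$ for some $t_*\in(0,1)$, then
\[
|u(t,x)|=e^{-\mu t}\big(\log(1/|y|)\big)^\alpha\to\infty
\]
as $t\to t_*$ outside this null set. These points $x$ form a set of positive measure. \qed

\begin{thebibliography}{99}

\bibitem{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer and J. Temme, \emph{A trajectorial interpretation of Doob's martingale inequalities}, Ann. Appl. Probab. \textbf{23} (2013).

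\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{On regularity of weak solutions to linear parabolic systems with measurable coefficients}, arXiv:1706.08432.

\bibitem{AMP} P. Auscher, S. Monniaux and P. Portal, \emph{On existence and uniqueness for non-autonomous parabolic Cauchy problems with rough coefficients}, arXiv:1511.05134.

\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza and N. Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem{BES1} S. Bortz, M. Egert and O. Saari, \emph{Note on time-regularity for weak solutions to parabolic systems of $p$-Laplace type}, arXiv:1912.07449.

\bibitem{BES2} S. Bortz, M. Egert and O. Saari, \emph{Sobolev contractivity of gradient flow maximal functions}, arXiv:1910.13150.

\bibitem{CD1} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. \textbf{22} (2020).

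\bibitem{CD2} A. Carbonaro and O. Dragi\v cevi\'c, \emph{On semigroup maximal operators associated with divergence-form operators with complex coefficients}, arXiv preprint, 2022.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980).

\bibitem{Cowling} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983).

\bibitem{Egert} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. \textbf{20} (2020).

\bibitem{Kato} T. Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961).

\bibitem{Kinnunen} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997).

\bibitem{KL} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. \textbf{102} (2000).

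\bibitem{LX} C. Le Merdy and Q. Xu, \emph{Maximal theorems and square functions for analytic operators on $L^p$-spaces}, arXiv:1011.1360.

\bibitem{Lewis} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993).

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{MOT} F. J. Mart\'in-Reyes, P. Ortega Salvador and A. de la Torre, \emph{Weighted inequalities for one-sided maximal functions}, Trans. Amer. Math. Soc. \textbf{319} (1990).

\bibitem{Stein} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971).

\bibitem{Zaton} W. Zato\'n, \emph{Tent space well-posedness for parabolic Cauchy problems with rough coefficients}, arXiv:1909.12197.

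\end{thebibliography}
\end{document}
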